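\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Hsum}{\sideset{}{^\oplus}\sum}

\begin{document}
\title[Small representations of $GL(N,\R)$ and a commutator formula]
{Branching laws for small unitary representations of $GL(N,\R)$
via a commutator formula}
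\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi, \O rsted and Pevzner decomposed the most degenerate unitary
principal series $\pi_{i\lambda,\delta}$ of $GL(N,\R)$ under all symmetric
subgroups. We give a short proof of their theorem. It rests on writing the
Lie algebra action as a commutator with the Laplacian of a sphere. The
restriction to $Sp(n,\R)$, including its splitting at $\lambda=0$, is then
read off from three products of monomials. The same device proves that all
the other summands are irreducible. Together with Stone's formula for one
ordinary differential operator, it also gives the restriction to $O(p,q)$
without assuming the Plancherel theorem for hyperboloids.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the restriction of a family of small unitary
representations of $G=GL(N,\R)$ to non-compact subgroups. For
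$\lambda\in\R$ and $\delta\in\Z/2\Z$, let
\[
\pi_{i\lambda,\delta}^{GL(N,\R)}
:=\operatorname{Ind}_{P_N}^{G}(\chi_{i\lambda,\delta})
\qquad\text{(normalized induction)}.
\]
Here $P_N$ is the stabilizer of the line $\R e_1$, and
$\chi_{i\lambda,\delta}(g)=|r|^{i\lambda}(\sgn r)^\delta$ if $ge_1=re_1$.
These representations have Gelfand--Kirillov dimension $N-1$, the least
possible in infinite dimension.

Up to local isomorphism and the center, the symmetric subgroups of $G$ are
$O(N)$ and
\begin{alignat*}{3}
G_1&=Sp(n,\R), &\qquad G_2&=GL(n,\C) &\qquad &(N=2n),\\
G_3&=GL(p,\R)\times GL(q,\R), & G_4&=O(p,q) &&(N=p+q,\ p,q\ge1).
\end{alignat*}
The restriction to $O(N)$ is the expansion \eqref{eq:sph} in spherical
harmonics. The other four restrictions were found by Kobayashi, \O rsted and
Pevzner \cite[Theorem 1.1]{KOP}. We prove their result as Theorems
\ref{thm:sp}, \ref{thm:glc}, \ref{thm:glpq} and \ref{thm:opq}.

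\begin{thm}\label{thm:main}
Let $\lambda\in\R$ and $\delta\in\Z/2\Z$. The representation
$\pi=\pi_{i\lambda,\delta}^{GL(N,\R)}$ is irreducible and has the following
branching laws.
\begin{enumerate}
\item[1)] Let $n\ge2$. Then $\pi|_{G_1}$ is irreducible if $\lambda\ne0$,
and for $\lambda=0$
\[
\pi|_{G_1}\simeq\bigl(\pi_{0,\delta}^{Sp(n,\R)}\bigr)^+\oplus
\bigl(\pi_{0,\delta}^{Sp(n,\R)}\bigr)^-.
\]
\item[2)] $\displaystyle \pi|_{G_2}\simeq
\Hsum_{m\in2\Z+\delta}\pi_{i\lambda,m}^{GL(n,\C)}$.
\item[3)] $\displaystyle \pi|_{G_3}\simeq
\sum_{\delta'\in\Z/2\Z}\int_\R^\oplus
\pi_{i\lambda',\delta'}^{GL(p,\R)}\boxtimes
\pi_{i(\lambda-\lambda'),\delta-\delta'}^{GL(q,\R)}\,d\lambda'$.
\item[4)] $\displaystyle \pi|_{G_4}\simeq
\Hsum_{\kappa\in A_+^\delta(p,q)}\pi_{+,\kappa}^{O(p,q)}\oplus
\Hsum_{\kappa\in A_+^\delta(q,p)}\pi_{-,\kappa}^{O(p,q)}\oplus
2\int_{\R_+}^\oplus\pi_{i\nu,\delta}^{O(p,q)}\,d\nu$.
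\end{enumerate}
In each formula the representations on the right are irreducible and
mutually inequivalent.
\end{thm}

The notation on the right is explained in Sections
\ref{sec:sp}--\ref{sec:opq}.

In \cite{KOP}, most of the work goes into 1) at $\lambda=0$. The restriction
to a maximal parabolic subgroup of $G_1$ is decomposed by means of the Weyl
calculus, the Segal--Shale--Weil representation and vector-valued Hardy
spaces. The Knapp--Stein operator is then computed in two models. The case
$\lambda\ne0$ is quoted from \cite{KOPU}, and the irreducibility in 2) from
\cite{HL}. Part 4) is reduced to the Plancherel theorem for hyperboloids,
which is quoted from \cite{Far,Str}.

We use none of these results. Our starting point is that a symmetric matrix
$X$ acts on functions on the unit sphere by
\begin{equation}\label{eq:intro}
d\pi(X)=i\lambda\,\omega_X-\tfrac14[\Delta,\omega_X],
\qquad \omega_X(x)=\langle Xx,x\rangle .
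\end{equation}
A commutator with $\Delta$ has no component from an eigenspace of $\Delta$
to itself. So the part of $d\pi(X)$ that preserves the degree of a spherical
harmonic is proportional to $\lambda$. This accounts for both alternatives
in 1), for both parities at once.

Formula \eqref{eq:intro} is a case of the spectrum generating relation of
Branson, \'Olafsson and \O rsted \cite{BOO}; see \cite{OP} for its use on
Grassmannians. Deciding irreducibility from transitions between $K$-types is
also a classical method, see \cite{HT,HL}. The Fourier and Mellin expansions
in 2) and 3), and the passage to two hyperboloids in 4), are those of
\cite{KOP}. Our contribution is the short deduction of the whole theorem
from these ideas. Closer comparisons follow the proofs in Sections
\ref{sec:sp} and \ref{sec:opq}.

Parts 1)--3) depend only on Section \ref{sec:comm}. Section \ref{sec:ode}
and most of Section \ref{sec:opq} prove the decomposition for hyperboloids
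that \cite{KOP} quotes. There we take for granted two classical identities
for ${}_2F_1$ and the general theory of Sturm--Liouville operators.

\medskip
\textbf{Notation:} $\N=\{0,1,2,\dots\}$, $\R_+=(0,\infty)$ and
$\R^\times=\R\setminus\{0\}$. A function and the operator of multiplication
by it are denoted by the same letter.

\section{Spherical harmonics and a commutator formula}\label{sec:comm}

We begin with two standard lemmas. Let $H$ be a Lie group with Lie algebra
$\mathfrak h$, and $K$ a compact subgroup meeting every component of $H$.

Let $\pi$ be a unitary representation of $H$ that is multiplicity-free under
$K$. Its $K$-types consist of smooth vectors, because they are finite
dimensional and the projections onto them preserve the dense space of smooth
vectors. We call two $K$-types $\tau,\tau'$ \emph{linked} if
$(d\pi(X)f,f')\ne0$ for some $X\in\mathfrak h_\C$, $f\in\tau$ and
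$f'\in\tau'$. By unitarity this relation is symmetric.

\begin{lem}\label{lem:link}
If any two $K$-types are joined by a chain of links, then $\pi$ is
irreducible.
\end{lem}

\begin{proof}
Each $K$-type lies either in a given closed invariant subspace or in its
orthogonal complement, and no link joins the two.
\end{proof}

\begin{lem}\label{lem:int}
Let $H$ act on a manifold $\Omega$, and unitarily on $L^2(\Omega)$ by
$\pi(h)f(x)=j(h,x)f(h^{-1}x)$ with $j$ smooth. Let $T$ be a bounded
$K$-intertwining operator from $\pi$ to a unitary representation $U$ of $H$.
Suppose that, for all $X\in\mathfrak h$ and all $K$-finite
$f\in C_c^\infty(\Omega)$, the vector $Tf$ is in the domain of the generator
$dU(X)$ and $dU(X)Tf=T\,d\pi(X)f$. Then $T$ is $H$-intertwining.
\end{lem}

\begin{proof}
The $K$-finite functions are dense in $C_c^\infty(\Omega)$ and $dU(X)$ is
closed. So the hypothesis holds on all of $C_c^\infty(\Omega)$, which is
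$H$-stable. For $f$ in this space, $U(\exp(-tX))\,T\,\pi(\exp tX)f$ has
derivative zero. Finally, $K$ and $\exp\mathfrak h$ generate $H$.
\end{proof}

We realize $\pi_{i\lambda,\delta}=\pi_{i\lambda,\delta}^{GL(N,\R)}$, as
usual, on the space $V_{i\lambda,\delta}$ of functions on
$\R^N\setminus\{0\}$ that are square integrable on $S^{N-1}$ and satisfy
\[
f(rx)=|r|^{-\frac N2-i\lambda}(\sgn r)^\delta f(x)\qquad(r\in\R^\times).
\]
The action is $\pi_{i\lambda,\delta}(g)f(x)=|\det g|^{-1/2}f(g^{-1}x)$.
Since the measure $|f|^2dx$ is invariant under dilations,
\begin{equation}\label{eq:norm}
\|f\|^2:=\int_{S^{N-1}}|f|^2=\int_D|f(x)|^2\,dx
\end{equation}
for every measurable fundamental domain $D$ of the dilation $x\mapsto ex$.

The sum $\pi_{i\lambda}:=\pi_{i\lambda,0}\oplus\pi_{i\lambda,1}$ acts on
$L^2(S^{N-1})$. Let $\cH^k(\R^N)$ be the space of spherical harmonics of
degree $k$; for $N=1$ only $k=0,1$ occur. These are inequivalent irreducible
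$O(N)$-modules, the Laplacian $\Delta$ of the sphere acts on them by
$-k(k+N-2)$, and
\begin{equation}\label{eq:sph}
V_{i\lambda,\delta}=\Hsum_{k\equiv\delta\bmod2}\cH^k(\R^N).
\end{equation}
For smooth functions $\omega$ and $f$ on a sphere, the Leibniz rule reads
\begin{equation}\label{eq:leibniz}
\nabla\omega\cdot\nabla f=\tfrac12[\Delta,\omega]f-\tfrac12(\Delta\omega)f.
\end{equation}

\begin{prop}\label{prop:comm}
Let $X$ be a complex symmetric matrix and $\omega_X(x)={}^txXx$. Then
$d\pi_{i\lambda}(X)=i\lambda\,\omega_X-\frac14[\Delta,\omega_X]$. For
$f\in\cH^k(\R^N)$ and $f'\in\cH^{k'}(\R^N)$ we have
\begin{equation}\label{eq:coef}
(d\pi_{i\lambda}(X)f,f')=(\omega_Xf,f')\times
\begin{cases}
i\lambda+k+\frac N2&(k'=k+2),\\
i\lambda&(k'=k),\\
i\lambda-k'-\frac N2&(k'=k-2).
\end{cases}
\end{equation}
For all other $k'$ both inner products vanish.
\end{prop}

\begin{proof}
By linearity we may take $X$ real. On the sphere, the radial and tangential
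parts of $Xx$ are $\omega_X(x)x$ and $\frac12\nabla\omega_X$. Hence
\[
d\pi_{i\lambda}(X)f=-\tfrac12(\tr X)f+\bigl(\tfrac N2+i\lambda\bigr)\omega_Xf
-\tfrac12\nabla\omega_X\cdot\nabla f .
\]
Now use \eqref{eq:leibniz} and $\Delta\omega_X=2\tr X-2N\omega_X$ to get the
first assertion. Inserting the eigenvalues of $\Delta$ gives
\eqref{eq:coef}. Since $\omega_Xf$ is a homogeneous polynomial of degree
$k+2$, it is orthogonal to $f'$ unless $k'\le k+2$ and $k'\equiv k\bmod2$.
By symmetry we also need $k\le k'+2$.
\end{proof}

The first factor in \eqref{eq:coef} is never zero. This gives a first
application.

\begin{cor}\label{cor:irr}
The representation $\pi_{i\lambda,\delta}^{GL(N,\R)}$ is irreducible.
\end{cor}

\begin{proof}
For $N=1$ it is a character. For $N\ge2$, take $\omega_X=(x_1+ix_2)^2$,
$f=(x_1+ix_2)^k$ and $f'=\omega_Xf$. This links $\cH^k(\R^N)$ to
$\cH^{k+2}(\R^N)$, and Lemma \ref{lem:link} applies.
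\end{proof}

\section{An eigenfunction expansion on the half line}\label{sec:ode}

This section is needed only for $O(p,q)$. It proves a form of the classical
Plancherel theorem for the Jacobi transform (see \cite{Koo}) by the
resolvent method of Weyl, Titchmarsh and Kodaira. Fix $a,b\ge-\frac12$ and
put
\[
L=L_{a,b}:=-\frac{d^2}{dt^2}+\frac{b^2-\frac14}{\sinh^2t}
-\frac{a^2-\frac14}{\cosh^2t}\qquad(t>0).
\]
The substitution $h=(\tanh t)^{b+\frac12}(\cosh t)^sF(\tanh^2t)$ turns
$Lh=-s^2h$ into the hypergeometric equation with parameters
$(\gamma_+,\gamma_-;b+1)$, where $\gamma_\pm=\frac12(b+1\pm a-s)$. So we
have the solutions
\begin{align*}
\varphi_s(t)&:=(\tanh t)^{b+\frac12}(\cosh t)^s\,
{}_2F_1(\gamma_+,\gamma_-;b+1;\tanh^2t)&&(s\in\C),\\
\Phi_s(t)&:=(\tanh t)^{b+\frac12}(\cosh t)^s\,
{}_2F_1(\gamma_+,\gamma_-;1-s;\cosh^{-2}t)&&(\Re s<1),
\end{align*}
both holomorphic in $s$. As $t\to\infty$,
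\begin{equation}\label{eq:asym}
\Phi_s=(\cosh t)^s(1+o(1)),\qquad \Phi_s'=(\cosh t)^s(s+o(1)).
\end{equation}
Euler's transformation and Gauss's connection formula \cite[\S\S2.9,
2.10]{Erd} say that $\varphi_s=\varphi_{-s}$ and that, for
$s\in i\R^\times$,
\begin{equation}\label{eq:gauss}
\varphi_s=c(s)\Phi_s+c(-s)\Phi_{-s},\qquad
c(s)=\frac{\Gamma(b+1)\Gamma(s)}
{\Gamma(\frac{b+1+a+s}2)\Gamma(\frac{b+1-a+s}2)}.
\end{equation}
In particular $\varphi_s$ is real when $s^2$ is real. Write
$W(g,h)=gh'-g'h$. By \eqref{eq:asym}, \eqref{eq:gauss} and analytic
continuation,
\[
W(\Phi_s,\varphi_s)=-2s\,c(-s)
=\frac{2\Gamma(b+1)\Gamma(1-s)}{\Gamma(\gamma_+)\Gamma(\gamma_-)}.
\]
The zeros of this function with $\Re s\le0$ and $s\ne0$ are the points
$s=-\kappa$, where $\kappa$ runs over the finite set
\[
\Lambda(a,b):=\{\kappa>0:\ a-b-1-\kappa\in2\N\}.
\]
For these $\kappa$, the function $\Phi_{-\kappa}$ is a multiple of
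$\varphi_\kappa$. For $\nu>0$ we set
\begin{equation}\label{eq:psi}
\psi_\nu:=\frac{\varphi_{i\nu}}{c(-i\nu)}
=\Phi_{-i\nu}+\frac{c(i\nu)}{c(-i\nu)}\Phi_{i\nu}.
\end{equation}

We use the following general fact, see \cite[Chapter 9]{Tes}.

\begin{fact}\label{fact:weyl}
Let $L=-d^2/dt^2+V$, where $V$ is real and continuous on $\R_+$ and bounded
near $\infty$. Let $h_0\ne0$ be a real solution of $Lh=0$ that is square
integrable near $0$. The boundary condition $W(h,h_0)(0+)=0$ on the maximal
domain makes $L$ self-adjoint in $L^2(\R_+)$, and its eigenvalues are
simple.

Let $z\notin\R$, and let $h_1,h_2$ be non-zero solutions of $Lh=zh$, square
integrable near $0$ and near $\infty$ respectively, with $h_1$ satisfying
the boundary condition. Then $(L-z)^{-1}$ has the symmetric kernel equal to
$h_1(t)h_2(t')/W(h_2,h_1)$ for $t\le t'$.
\end{fact}

\begin{prop}\label{prop:ode}
The transform
\[
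\cF_{a,b}h(\nu):=\frac1{\sqrt{2\pi}}\int_0^\infty
h(t)\overline{\psi_\nu(t)}\,dt,
\]
defined for $h\in L^2(\R_+)$ of bounded support, extends to a partial
isometry of $L^2(\R_+,dt)$ onto $L^2(\R_+,d\nu)$. The functions
$\Phi_{-\kappa}$, $\kappa\in\Lambda(a,b)$, form an orthogonal basis of its
kernel.
\end{prop}

\begin{proof}
Near $0$, $\varphi_s$ is $t^{b+1/2}$ times an even analytic function. So it
is bounded there and $W(\varphi_s,\varphi_0)(0+)=0$. Apply Fact
\ref{fact:weyl} with $h_0=\varphi_0$. Write a point of the closed upper half
plane as $z=-s^2$ with $\Re s\le0\le\Im s$. For $\Im z>0$ the resolvent
kernel is
\[
R_s(t,t')=\frac{\varphi_s(t)\Phi_s(t')}{-2s\,c(-s)}\qquad(t\le t').
\]
It extends continuously to all real $z$ outside the finite set
$\Sigma=\{0\}\cup\{-\kappa^2:\kappa\in\Lambda(a,b)\}$. For $z<0$ it is real.
For $z=\nu^2>0$ we have $\varphi_{i\nu}=2\Re(c(i\nu)\Phi_{i\nu})$ by
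\eqref{eq:gauss}, and therefore
\[
\Im R_{i\nu}(t,t')
=\frac{\varphi_{i\nu}(t)\varphi_{i\nu}(t')}{4\nu|c(i\nu)|^2}.
\]
Let $E$ be the spectral measure of $L$ and let $h\in C_c^\infty(\R_+)$. By
Stone's formula, the measure $(E(\cdot)h,h)$ has density
$\pi^{-1}\Im(R_sh,h)$ on $\R\setminus\Sigma$. Thus $E$ vanishes on
$(-\infty,0]\setminus\Sigma$. Since $dz=2\nu\,d\nu$, we also get
\begin{equation}\label{eq:stone}
\|E_Ih\|=\|1_I\,\cF_{a,b}h\|,\qquad E_I:=E(\{\nu^2:\nu\in I\}),
\end{equation}
for every Borel set $I\subset\R_+$. So $\cF_{a,b}$ extends to a partial
isometry, and \eqref{eq:stone} holds on $L^2(\R_+)$. The integral formula
persists for bounded supports because $\psi_\nu$ is bounded near $0$.

The kernel is the sum of the eigenspaces of $L$ for the points of $\Sigma$.
The eigenspace for $-\kappa^2$ is $\C\Phi_{-\kappa}$. The point $0$ is not
an eigenvalue, since $Lh=0$ has the solutions $\Phi_0\sim1$ and
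$\Phi_0\int\Phi_0^{-2}dt\sim t$ near $\infty$.

It remains to prove surjectivity. By \eqref{eq:stone}, $\cF_{a,b}E_Ih$
vanishes off $I$. The same holds for the complement of $I$, so
$\cF_{a,b}E_I=1_I\cF_{a,b}$. If $g$ is orthogonal to the range, it follows
that $\bar g\,\cF_{a,b}h=0$ almost everywhere for each $h$. For
$h\in C_c^\infty(\R_+)$ the functions $\cF_{a,b}h$ are continuous and have
no common zero. Hence $g=0$.
\end{proof}

\section{Branching law for $GL(2n,\R)\downarrow Sp(n,\R)$}\label{sec:sp}

Identify $\R^{2n}$ with $\C^n$, so that $G_1\cap O(2n)=G_2\cap O(2n)=U(n)$.
Let $\cH^{\alpha,\beta}$ be the space of harmonic polynomials that are
homogeneous of degree $\alpha$ in $z$ and of degree $\beta$ in $\bar z$. It
is classical that the non-zero $\cH^{\alpha,\beta}$ are inequivalent
irreducible $U(n)$-modules, and that
$\cH^k(\R^{2n})=\bigoplus_{\alpha+\beta=k}\cH^{\alpha,\beta}$. For $n\ge2$
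we have
\[
f_{\alpha,\beta}:=z_1^\alpha\,\bar z_2^{\,\beta}\in\cH^{\alpha,\beta}
\qquad(\alpha,\beta\in\N).
\]

\begin{thm}\label{thm:sp}
Let $n\ge2$. If $\lambda\ne0$, then $\pi_{i\lambda,\delta}|_{G_1}$ is
irreducible. If $\lambda=0$, it is the sum of the two inequivalent
irreducible subrepresentations
\[
\bigl(\pi_{0,\delta}^{Sp(n,\R)}\bigr)^\pm:=
\Hsum_{\substack{\alpha+\beta\equiv\delta\bmod2\\(-1)^\beta=\pm1}}
\cH^{\alpha,\beta}.
\]
\end{thm}

\begin{proof}
We have $\mathfrak{sp}(n,\R)=\mathfrak u(n)\oplus\mathfrak p$, where
$\mathfrak p$ consists of the symmetric matrices that anticommute with the
complex structure. So the forms $\omega_X$, $X\in\mathfrak p_\C$, are the
linear combinations of the $z_jz_l$ and the $\bar z_j\bar z_l$. Now
\[
z_1^2f_{\alpha,\beta}=f_{\alpha+2,\beta},\qquad
\bar z_2^{\,2}f_{\alpha,\beta}=f_{\alpha,\beta+2},\qquad
z_1z_2f_{\alpha,\beta+1}=|z_2|^2f_{\alpha+1,\beta}.
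\]
By \eqref{eq:coef}, the first two identities link $(\alpha,\beta)$ to
$(\alpha+2,\beta)$ and to $(\alpha,\beta+2)$, for every $\lambda$. Thus the
$U(n)$-types of $V_{i\lambda,\delta}$ with $\beta$ even are joined to one
another, and so are those with $\beta$ odd.

Let $\lambda\ne0$. Since
$(|z_2|^2f_{\alpha+1,\beta},f_{\alpha+1,\beta})>0$, the third identity links
$(\alpha,\beta+1)$ to $(\alpha+1,\beta)$. This joins the two classes, and
Lemma \ref{lem:link} gives irreducibility.

Let $\lambda=0$ and $X\in\mathfrak p_\C$. Multiplication by $\omega_X$
changes $\alpha-\beta$ by $\pm2$, as one sees from the action of the center
of $U(n)$. By \eqref{eq:coef}, every non-zero component of $d\pi_0(X)$ does
the same, and it also changes $\alpha+\beta$ by $\pm2$. So it changes
$\beta$ by $0$ or $\pm2$. The operator that equals $(-1)^\beta$ on
$\cH^{\alpha,\beta}$ therefore commutes with $G_1$, by Lemma \ref{lem:int}.
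Its two eigenspaces in $V_{0,\delta}$ are irreducible by Lemma
\ref{lem:link}, and they have no $U(n)$-type in common.
\end{proof}

\begin{rem}
The signs agree with those of \cite[Section 8]{KOP}. As recorded there, the
irreducibility and the splitting were proved in \cite[Theorem 7.3]{KOPU},
and the case $\delta=0$ was studied by Farmer \cite{Farmer} and, for
$\lambda=0$, by Barbasch \cite{Bar}. Close to our method is the work of
Zhang \cite[Section 5]{Zha}, who computes the Lie algebra action on the
$K$-types of the spherical series and also treats non-unitary parameters.
The proof above needs no recursion formulas for spherical polynomials,
because \eqref{eq:coef} isolates the dependence on $\lambda$ and the
remaining integrals are visibly positive.
\end{rem}

\section{Branching law for $GL(2n,\R)\downarrow GL(n,\C)$}\label{sec:glc}

For $m\in\Z$, let $\pi_{i\lambda,m}^{GL(n,\C)}$ be unitarily induced from
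the character $|c|^{i\lambda}(c/|c|)^m$ of the stabilizer of a complex line,
where $c$ is the eigenvalue on that line. It acts by
$f\mapsto|\det_\C g|^{-1}f(g^{-1}\,\cdot)$ on the functions that are square
integrable on $S^{2n-1}$ and satisfy
\begin{equation}\label{eq:chom}
f(cz)=|c|^{-n-i\lambda}(c/|c|)^{-m}f(z)\qquad(c\in\C\setminus\{0\}).
\end{equation}

\begin{thm}\label{thm:glc}
The restriction $\pi_{i\lambda,\delta}|_{G_2}$ is the Hilbert sum of the
$\pi_{i\lambda,m}^{GL(n,\C)}$ with $m\in2\Z+\delta$. These are irreducible
and mutually inequivalent.
\end{thm}

\begin{proof}
The eigenspaces in $V_{i\lambda,\delta}$ of the central circle of $G_2$ are
the spaces \eqref{eq:chom} with $m\equiv\delta\bmod2$, and
$\det_\R g=|\det_\C g|^2$. This gives the decomposition and the
inequivalence.

The $m$-th summand has the $U(n)$-types $\cH^{\alpha,\beta}$ with
$\beta-\alpha=m$. For $n=1$ it is one dimensional. Let $n\ge2$. The
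Hermitian matrices lie in $\mathfrak g_2$, so $z_1\bar z_2=\omega_X$ for
some symmetric $X\in(\mathfrak g_2)_\C$. By \eqref{eq:coef}, the identity
$z_1\bar z_2f_{\alpha,\beta}=f_{\alpha+1,\beta+1}$ links consecutive
$U(n)$-types, and Lemma \ref{lem:link} applies.
\end{proof}

\section{Branching law for $GL(N,\R)\downarrow GL(p,\R)\times GL(q,\R)$}
\label{sec:glpq}

From now on we write points of $\R^N$ as $(x,y)\in\R^p\times\R^q$, and we
put $M:=S^{p-1}\times S^{q-1}$.

\begin{thm}\label{thm:glpq}
We have
\[
\pi_{i\lambda,\delta}|_{G_3}\simeq
\sum_{\delta'\in\Z/2\Z}\int_\R^\oplus
\pi_{i\lambda',\delta'}^{GL(p,\R)}\boxtimes
\pi_{i(\lambda-\lambda'),\delta-\delta'}^{GL(q,\R)}\,d\lambda',
\]
and the integrands are irreducible and mutually inequivalent.
\end{thm}

\begin{proof}
Taking $D=\{1\le|y|<e\}$ in \eqref{eq:norm} gives
\[
\|f\|^2=\int_M\int_0^\infty|r^{p/2}f(ru,v)|^2\,\frac{dr}r\,du\,dv.
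\]
The continuous $f$ whose support in the sphere avoids $\{x=0\}\cup\{y=0\}$
form a dense $G_3$-stable subspace. For such $f$ put
\[
\widehat f_{\lambda',\delta'}(x,y):=\int_{\R^\times}f(rx,y)\,
|r|^{\frac p2+i\lambda'}(\sgn r)^{\delta'}\,\frac{dr}{|r|}.
\]
This function has the homogeneity of $\pi_{i\lambda',\delta'}^{GL(p,\R)}$ in
$x$ and that of $\pi_{i(\lambda-\lambda'),\delta-\delta'}^{GL(q,\R)}$ in
$y$, and the map $f\mapsto\widehat f_{\lambda',\delta'}$ commutes with
$G_3$. By Plancherel's theorem in the variable $\log r$, a constant multiple
of $f\mapsto\widehat f$ extends to a unitary map onto the direct integral.
The integrands are irreducible by Corollary \ref{cor:irr}, and the center of
$GL(p,\R)$ distinguishes them.
\end{proof}

\section{Branching law for $GL(N,\R)\downarrow O(p,q)$}\label{sec:opq}

Let $p,q\ge1$, $\rho=\frac N2-1$, $K=O(p)\times O(q)$ and $Q=|x|^2-|y|^2$.
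The space $L^2(M)$ is the multiplicity-free sum of the $K$-types
\[
\cY_{k,l}:=\cH^k(\R^p)\otimes\cH^l(\R^q).
\]
We consider only pairs $(k,l)$ with $\cY_{k,l}\ne0$, and always write
\[
a=k+\tfrac p2-1,\qquad b=l+\tfrac q2-1.
\]
Thus $a,b\ge-\frac12$. When a function from Section \ref{sec:ode} multiplies
an element of $\cY_{k,l}$, it is taken with these parameters.

For $\nu\in\R$, let $\sigma_\nu$ be the representation of $G_4$ on functions
on the cone $\{Q=0\}\setminus\{0\}$ that are positively homogeneous of
degree $-\rho-i\nu$, with the norm of $L^2(M)$. Its even and odd parts are
the representations $\pi_{i\nu,\delta}^{O(p,q)}$, $\delta=0,1$, unitarily
induced from the stabilizer of an isotropic line.

Let $\cX=\cX(p,q)$ be the hyperboloid $\{Q=1\}$, and $\Delta_\cX$ the
Laplacian of the metric induced by $Q$. Put
\[
A_+^\delta(p,q):=\bigcup_{k+l\equiv\delta\bmod2}\Lambda(a,b)=
\begin{cases}
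\R_+\cap\bigl(2\Z+\frac{p-q}2+1+\delta\bigr)&(p\ge2),\\
\varnothing&(p=1).
\end{cases}
\]
For $\kappa$ in this set, $\pi_{+,\kappa}^{O(p,q)}$ denotes the unitary
representation whose underlying $(\mathfrak g_4,K)$-module is the submodule
of
\[
\{f\in C^\infty(\cX):\Delta_\cX f=(\rho^2-\kappa^2)f\}
\]
with the $K$-types $\cY_{k,l}$ for which $\kappa\in\Lambda(a,b)$. We prove
below that it exists and is irreducible. This is description (ii) in the
list of equivalent definitions in \cite[Fact 5.4 (1)]{KO}, whereas
\cite{KOP} uses the cohomological descriptions from the same list. We refer
to that list only to match the names. Finally, $\pi_{-,\kappa}^{O(p,q)}$ is
$\pi_{+,\kappa}^{O(q,p)}$, transported by the exchange of $x$ and $y$.

\begin{thm}\label{thm:opq}
We have
\[
\pi_{i\lambda,\delta}|_{G_4}\simeq
\Hsum_{\kappa\in A_+^\delta(p,q)}\pi_{+,\kappa}^{O(p,q)}\oplus
\Hsum_{\kappa\in A_+^\delta(q,p)}\pi_{-,\kappa}^{O(p,q)}\oplus
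2\int_{\R_+}^\oplus\pi_{i\nu,\delta}^{O(p,q)}\,d\nu.
\]
The representations on the right are irreducible and mutually inequivalent.
\end{thm}

To prepare for the proof, we compare the Lie algebra actions on the
hyperboloid and on the cone. Parametrize both by $(r_1(t)u,r_2(t)v)$ with
$(u,v)\in M$, where $(r_1,r_2)=(\cosh t,\sinh t)$ on $\cX$ and
$(r_1,r_2)=(e^t,e^t)$ on the cone. In both cases $r_1'=r_2$ and $r_2'=r_1$.
Put
\[
w:=r_1^{p-1}r_2^{q-1},\qquad \widetilde f:=w^{1/2}f.
\]
The invariant measure on $\cX$ is $w\,dt\,du\,dv$, $t>0$. So
$f\mapsto\widetilde f$ identifies $L^2(\cX)$ with the Hilbert sum of the
spaces $L^2(\R_+)\otimes\cY_{k,l}$. From
$\Delta_\cX=-w^{-1}\partial_tw\,\partial_t+r_1^{-2}\Delta_u-r_2^{-2}\Delta_v$
we get
\begin{equation}\label{eq:radial}
w^{1/2}\Delta_\cX w^{-1/2}=L_{a,b}+\rho^2
\qquad\text{on functions $h(t)Y$ with $Y\in\cY_{k,l}$}.
\end{equation}

The vector fields by which $\mathfrak g_4$ acts are spanned by those of
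$\mathfrak k$ and by
\[
Z=\langle\xi,x\rangle\langle\eta,\partial_y\rangle
+\langle\eta,y\rangle\langle\xi,\partial_x\rangle
\qquad(\xi\in\R^p,\ \eta\in\R^q).
\]
Put $\omega=\langle\xi,u\rangle\langle\eta,v\rangle$. On both hypersurfaces,
\[
Z=\omega\,\partial_t+\frac{r_2}{r_1}\nabla_u\omega\cdot\nabla_u
+\frac{r_1}{r_2}\nabla_v\omega\cdot\nabla_v.
\]
Apply \eqref{eq:leibniz}, with $\Delta_u\omega=(1-p)\omega$ and
$\Delta_v\omega=(1-q)\omega$. The two terms coming from $\Delta\omega$ add
up to $\omega\,w'/(2w)$, so
\begin{equation}\label{eq:Z}
w^{1/2}Zw^{-1/2}=\omega\,\partial_t+\frac{r_2}{2r_1}[\Delta_u,\omega]
+\frac{r_1}{2r_2}[\Delta_v,\omega].
\end{equation}
On the cone this operator maps $e^{st}Y(u,v)$ to $e^{st}Z_sY$, where
\[
Z_s:=s\,\omega+\tfrac12[\Delta_u+\Delta_v,\omega].
\]
Thus $Z$ acts in $\sigma_\nu$ by $Z_{-i\nu}$. On $\cX$ we have
$r_2/r_1\to1$. So \eqref{eq:asym} and \eqref{eq:Z} give, for
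$Y\in\cY_{k,l}$ and $\Re s<1$,
\begin{equation}\label{eq:limit}
w^{1/2}Zw^{-1/2}(\Phi_sY)=(\cosh t)^s\bigl(Z_sY+o(1)\bigr)
\qquad(t\to\infty).
\end{equation}

For $\nu>0$, define a linear map $P_\nu$ on $K$-finite functions on $M$ by
\[
P_\nu Y:=w^{-1/2}\psi_\nu Y\qquad(Y\in\cY_{k,l}).
\]

\begin{lem}\label{lem:poisson}
For $s\in\C$, the smooth $K$-finite solutions of
$\Delta_\cX f=(\rho^2-s^2)f$ are the finite sums of functions
$w^{-1/2}\varphi_sY$ with $Y\in\cY_{k,l}$. Moreover
$ZP_\nu=P_\nu Z_{-i\nu}$.
\end{lem}

\begin{proof}
The coordinates $(u,y)$ identify $\cX$ with $S^{p-1}\times\R^q$. The
function $w^{-1/2}\varphi_sY$ is the polynomial $|y|^lY(u,y/|y|)$ times a
smooth function of $|y|^2$. So it is smooth, and it is a solution by
\eqref{eq:radial}.

Conversely, let $f$ be a smooth solution, let $Y\in\cY_{k,l}$, and put
\[
g(t)=\int_Mf(u\cosh t,v\sinh t)\,\overline{Y(u,v)}\,du\,dv .
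\]
Both $g$ and $g_0=w^{-1/2}\varphi_s$ extend smoothly to $t\in\R$ with parity
$(-1)^l$, so $W(g,g_0)(0)=0$. By \eqref{eq:radial}, the Wronskian
$W(w^{1/2}g,\varphi_s)=w\,W(g,g_0)$ is constant on $\R_+$. Hence it is zero,
and $g\in\C g_0$. This proves the first assertion.

Since $Z$ commutes with $\Delta_\cX$, it follows that $ZP_\nu Y=P_\nu Y'$
for some $K$-finite $Y'$. Multiply both sides by $w^{1/2}$. By
\eqref{eq:psi} and \eqref{eq:limit}, each side becomes a combination of
$(\cosh t)^{-i\nu}$ and $(\cosh t)^{i\nu}$ up to $o(1)$. The coefficients of
such a combination are unique, and those of $(\cosh t)^{-i\nu}$ give
$Y'=Z_{-i\nu}Y$.
\end{proof}

For $\kappa\in A_+^0(p,q)\cup A_+^1(p,q)$, let $E_\kappa\subset L^2(\cX)$ be
the Hilbert sum of the spaces $w^{-1/2}\Phi_{-\kappa}\cY_{k,l}$ with
$\kappa\in\Lambda(a,b)$. By Lemma \ref{lem:poisson}, these spaces consist of
smooth eigenfunctions of $\Delta_\cX$ with eigenvalue $\rho^2-\kappa^2$.

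\begin{prop}\label{prop:hyp}
Each $E_\kappa$ is $G_4$-stable, and
\[
L^2(\cX)\simeq\Hsum_\kappa E_\kappa\oplus\int_{\R_+}^\oplus\sigma_\nu\,d\nu .
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:ode}, the operators
$\cF_{a,b}\otimes\operatorname{id}$ on $L^2(\R_+)\otimes\cY_{k,l}$ add up to
a surjective $K$-intertwining partial isometry
\[
\cF:L^2(\cX)\to L^2(\R_+,L^2(M)),
\]
whose kernel is the Hilbert sum of the $E_\kappa$. For $K$-finite
$f\in C_c^\infty(\cX)$ and $K$-finite $Y$ we have
\[
(\cF f(\nu),Y)_{L^2(M)}=\frac1{\sqrt{2\pi}}\int_\cX f\,\overline{P_\nu Y}.
\]
Both $Z$ and $Z_{-i\nu}$ are skew-symmetric. So Lemma \ref{lem:poisson}
gives $\cF(Zf)(\nu)=Z_{-i\nu}\cF f(\nu)$. Writing $X\cdot f$ for the derived
action on $\cX$, we get
\[
d\sigma_\nu(X)\,\cF f(\nu)=\cF(X\cdot f)(\nu)\qquad(X\in\mathfrak g_4).
\]
The difference quotients of $\tau\mapsto\sigma_\nu(\exp\tau X)\cF f(\nu)$
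are thus bounded in norm by $\|\cF(X\cdot f)(\nu)\|$. By dominated
convergence they tend to $\cF(X\cdot f)$ in the direct integral. Lemma
\ref{lem:int} now shows that $\cF$ intertwines $L^2(\cX)$ with
$\int^\oplus\sigma_\nu\,d\nu$.

In particular $\ker\cF$ is $G_4$-stable. So is $E_\kappa$, which is the
space of distribution solutions of $\Delta_\cX f=(\rho^2-\kappa^2)f$ in
$\ker\cF$.
\end{proof}

\begin{lem}\label{lem:irr}
The representations $E_\kappa$ and $\pi_{i\nu,\delta}^{O(p,q)}$, $\nu>0$,
are irreducible.
\end{lem}

\begin{proof}
Let $Y\in\cY_{k,l}$ and $Y'\in\cY_{k+1,l\pm1}$. Inserting the eigenvalues of
$\Delta_u$ and $\Delta_v$ gives
\begin{equation}\label{eq:step}
(Z_sY,Y')=(s-a\mp b-1)\,(\omega Y,Y').
\end{equation}
We can choose $\xi,\eta,Y,Y'$ so that $(\omega Y,Y')\ne0$. Indeed, by
Euler's identity a harmonic polynomial $h\ne0$ of degree $d+1$ equals
$\sum_ju_jh_j$, where the $h_j=\partial_jh/(d+1)$ are harmonic of degree
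$d$. So $(u_jh_j,h)=(h_j,u_jh)\ne0$ for some $j$, and we apply this on each
of the two spheres.

For $s=-i\nu$ the factor in \eqref{eq:step} is not real, hence not zero. For
$s=-\kappa$ with $\kappa\in\Lambda(a,b)$ it is negative, because $a-b>0$ and
$a+b+1\ge0$. In the latter case \eqref{eq:limit} shows that
$Z(w^{-1/2}\Phi_{-\kappa}Y)$ has a non-zero component of type
$\cY_{k+1,l\pm1}$. So in both representations, each $K$-type $(k,l)$ is
linked to those of the pairs $(k+1,l\pm1)$ that occur in $L^2(M)$.

Suppose $p\ge2$, which is automatic for $E_\kappa$. The steps
$(k,l)\to(k+1,l-1)$ lead from any $K$-type to one with $l=0$. The steps
$(k,0)\to(k+1,1)\to(k+2,0)$ join all of these, because the parity of $k+l$
is fixed. So Lemma \ref{lem:link} applies. For $\pi_{i\nu,\delta}^{O(1,q)}$
with $q\ge2$, exchange $p$ and $q$. For $p=q=1$ there are just two
$K$-types, and they are linked.
\end{proof}

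By its eigenvalue and its $K$-types, $E_\kappa$ is therefore the
representation $\pi_{+,\kappa}^{O(p,q)}$.

\begin{proof}[Proof of Theorem \ref{thm:opq}]
Take $D=\{1\le|Q|^{1/2}<e\}$ in \eqref{eq:norm}, and note that $|\det g|=1$
on $G_4$. Then restriction to $\{Q=1\}$ and $\{Q=-1\}$ is a unitary
$G_4$-isomorphism
\[
V_{i\lambda,\delta}\simeq L^2(\cX(p,q))_\delta\oplus L^2(\cX(q,p))_\delta,
\]
where the subscript denotes functions of parity $(-1)^\delta$. Apply
Proposition \ref{prop:hyp} to both terms. The central element $-I$ acts on
$\cY_{k,l}$ by $(-1)^{k+l}$, and the exchange of $x$ and $y$ identifies
$\pi_{i\nu,\delta}^{O(q,p)}$ with $\pi_{i\nu,\delta}^{O(p,q)}$. This gives
the decomposition, and Lemma \ref{lem:irr} gives irreducibility.

The Casimir element for the form $-\frac12\tr(XX')$ acts on each hyperboloid
as its Laplacian. So it acts by $\rho^2-\kappa^2$ on
$\pi_{\pm,\kappa}^{O(p,q)}$ and, by Lemma \ref{lem:poisson}, by
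$\rho^2+\nu^2$ on $\pi_{i\nu,\delta}^{O(p,q)}$. It remains to separate
$\pi_{+,\kappa}^{O(p,q)}$ from $\pi_{-,\kappa}^{O(p,q)}$. The $K$-types of
the first have $a>b$, and those of the second have $a<b$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
In \cite{KOP}, part 4) is also stated for $q=0$, with only the first sum
present. That case is \eqref{eq:sph}, with
$\pi_{+,\kappa}^{O(N,0)}=\cH^k(\R^N)$ for $\kappa=k+\frac N2-1$. The value
$k=0$ has to be included in the parameter set, as it is in
\cite[(5.1.1)]{KO}.
\end{rem}

\begin{rem}
Proposition \ref{prop:hyp} is a known theorem
\cite{LNR,Str,Ros,Far}, and separation of variables is its oldest method of
proof; see \cite{BD} for a recent treatment of line bundles over the
one-sheeted hyperboloid. Comparing a space with its asymptotic cone is a
basic idea of scattering theory, developed for spherical varieties in
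\cite{SV}. The transition coefficients on the cone were computed by Howe and
Tan \cite{HT}. The saving here comes from \eqref{eq:Z}, which covers the
hyperboloid and the cone at once. It yields equivariance and irreducibility
without Poisson kernels, their meromorphic continuation, or spherical
distributions.
\end{rem}

\end{document}
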